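# Hirota equations for extended Kac–Wakimoto hierarchies of all ADE types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanov characterized the tau-functions of the extended Toda hierarchy by Hirota quadratic equations. We prove such a theorem for every simply-laced Lie algebra $\mathfrak g$ and every element $\sigma$ of its Weyl group. The hierarchy extends the $\sigma$-twisted Kac–Wakimoto hierarchy by $\dim\mathfrak h^\sigma$ series of logarithmic flows. Milanov's equations are the case $(\mathfrak{sl}_2,1)$. We then prove that the total descendant potential of every Fano orbifold line satisfies the extended equations. This includes the remaining cases $\mathbb P^1_{2,3,3}$, $\mathbb P^1_{2,3,4}$ and $\mathbb P^1_{2,3,5}$.

## 1. Introduction

### Known results

Milanov [M1, Theorem 1.1] proved that a non-vanishing function is a tau-function of the extended Toda hierarchy of [CDZ] if and only if it satisfies certain Hirota quadratic equations. The Toda lattice is the Kac–Wakimoto hierarchy [KW] of the pair $(\mathfrak g,\sigma)=(\mathfrak{sl}_2,1)$, and the extension adds one series of logarithmic flows. The theorem has since been generalized as follows.

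* **Type A, $\sigma$ a product of two cycles.** This is the extended bigraded Toda hierarchy. Its Hirota equations are due to Milanov–Tseng [MT]. The relation with the Lax form was established by Li–He–Wu–Cheng [LHWC] and Carlet–van de Leur [CL]. Variants appear in [Ta, CLPS], and a matrix version in [LH].
* **Type D, one conjugacy class in each rank.** This is the extended D-Toda hierarchy of Cheng–Milanov [CM1, CM2].

These hierarchies are constructed case by case, and each has one space variable.

Milanov–Shen–Tseng [MST] proved that the Gromov–Witten potential of any Fano orbifold line solves an *unextended* Kac–Wakimoto hierarchy, in which the descendants of the unit are only parameters. They asked for a systematic extension of the Kac–Wakimoto hierarchies, and announced one for their cases of types D and E. Type D was carried out in [CM1, CM2]. To my knowledge type E has not appeared. The recent paper [M2] on elliptic orbifold lines also leaves the extended flows to later work.

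### New results

* **Theorem A** (§2.4) proves the equivalence between explicit Hirota equations and the Sato–Wilson equations of an extended hierarchy, for **every** pair $(\mathfrak g,\sigma)$ of type ADE. There are $r=\dim\mathfrak h^\sigma$ space variables and $r$ series of logarithmic flows. The theorem also gives existence and uniqueness of tau-functions and solves the Cauchy problem.
* **Theorem B** (§6) proves that the descendant potential of every Fano orbifold line, including those of types $E_6,E_7,E_8$, satisfies these equations in all descendant variables.

In §5 we show that for $(\mathfrak{sl}_2,1)$ our equations are equivalent to Milanov's. Our Lax equations are in matrix form. We do not translate them into the scalar operators of [CL, CM2], and we do not discuss Hamiltonian structures.

Several ideas come from earlier work. Takasaki [Ta] replaced Milanov's operator-valued vertex operators by shifts depending on the spectral parameter. Similar flows occur in toroidal hierarchies [Bi, ISW]. The relevance of the higher modes of the Casimir operator is pointed out in [M2], following an observation of Bakalov. The unextended theory goes back to [PK, KW, HM]. Virasoro constraints are used to control descendants of the unit in [Ge, DZ, OP].

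The main new device is to evaluate the Casimir field where the two sets of logarithmic times agree *to second order* at the spectral parameter.

## 2. Definitions and the main theorem

### 2.1 The twisted realization of the basic module

Let $\mathfrak g$ be simple of type ADE, with Cartan subalgebra $\mathfrak h$ and roots $\Delta$. Normalize the invariant form by $(\alpha|\alpha)=2$ and the root vectors by $(e_\alpha|e_{-\alpha})=1$. Let $V=\bigoplus_{d\ge0}V_d$ be the basic module of the affine algebra. On it the loops $a_n=a\lambda^n$ satisfy
$$[a_m,b_n]=[a,b]_{m+n}+m\delta_{m+n,0}(a|b).$$
The vectors killed by $\mathfrak g[\lambda]$ form the line $V_0=\mathbb Cv$. Let $v^*$ be the functional "coefficient of $v$". Put $a(z)=\sum a_nz^{-n-1}$, and let $L(z)=\sum L_nz^{-n-2}$ be the Sugawara field. Then $L_nv=0$ for $n\ge-1$.

Fix $\sigma$ in the Weyl group and a finite-order lift of it to $\operatorname{Aut}\mathfrak g$. Let $\pi$ be the orthogonal projection of $\mathfrak h$ onto $\mathfrak h^\sigma$. Put $r=\dim\mathfrak h^\sigma$ and $\Pi=\pi(\mathbb Z\Delta)\cong\mathbb Z^r$.

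The lift is inner, so $\sigma=e^{2\pi i\operatorname{ad}\xi}$ for a semisimple $\xi$ commuting with $\mathfrak h^\sigma$. Translating $\xi$ by the root lattice of a Cartan subalgebra containing $\xi$ and $\mathfrak h^\sigma$, we may assume that the eigenvalues of $\operatorname{ad}\xi$ lie in $[-1,1]$. Any such $\xi$ is allowed. The different choices give all irreducible level-one modules of the twisted affine algebra.

If $\sigma a=e^{-2\pi i\nu}a$, put
$$a[\nu]=\lambda^{\nu+\operatorname{ad}\xi}a+\delta_{\nu,0}(\xi|a).$$
For general $a\in\mathfrak g$, define $a[\nu]$ using the corresponding eigencomponent, and set $a^\sigma(z)=\sum_\nu a[\nu]z^{-\nu-1}$.

Choose a basis $H_j=h_j[\nu_j]$ of the span of the $a[\nu]$ with $a\in\mathfrak h$ and $\nu>0$, where the $h_j$ are eigenvectors of $\sigma$. Let $h^j$ be the dual eigenvectors, so that $(h_i|h^j)=\delta_{ij}$ when $\nu_i=\nu_j$.

The fields $a^\sigma(z)$ make $V$ a twisted module over the root lattice vertex algebra [Li]. We quote its standard description [KP, Le, BK].

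**(F1)** $V=U\otimes\mathbb C[p_j]$, with $H_j=\partial/\partial p_j$ and $h^j[-\nu_j]=\nu_jp_j$. Here $U=\bigoplus_{\gamma\in\Pi}U_\gamma$ with $\dim U_\gamma<\infty$. For $a\in\mathfrak h^\sigma$, the operator $a[0]$ acts on $U_\gamma$ by $(a|\mu+\gamma)$, where $\mu$ is the orthogonal projection of $\xi$ to $\mathfrak h^\sigma$.

**(F2)** $e_\alpha^\sigma(z)=X_\alpha\, z^{\alpha[0]+|\pi\alpha|^2/2-1}\,\Gamma_\alpha(z)$, where
$$\Gamma_\alpha(z)=\exp\Big(\sum_j(\alpha|h_j)p_jz^{\nu_j}\Big)\exp\Big(-\sum_j(\alpha|h^j)\frac{z^{-\nu_j}}{\nu_j}\partial_{p_j}\Big).$$
The operators $X_\alpha\in GL(U)$ map $U_\gamma$ to $U_{\gamma+\pi\alpha}$ and commute up to scalars. The product $X_\alpha X_{-\alpha}$ is a scalar.

**(F3)** For dual bases $a_i,a^i$ of $\mathfrak h$,
$$L_n+\xi_n+\tfrac12|\xi|^2\delta_{n,0}=\tfrac12\sum_{i,\nu}:\!a_i[\nu]a^i[n-\nu]\!:+\rho\,\delta_{n,0}.$$
Here $\rho=\frac14\sum\theta(1-\theta)$, summed over the eigenvalues $e^{2\pi i\theta}$, $0\le\theta<1$, of $\sigma$ on $\mathfrak h$.

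The bound on $\operatorname{ad}\xi$ gives $H_j\in\mathfrak g[\lambda]$ and $h^j[-\nu_j]\in\mathfrak g[\lambda^{-1}]$. Hence $v\in U_0$, and $v^*$ vanishes on multiples of the $p_j$ and on $U_\gamma$ for $\gamma\neq0$.

**Shift operators.** Consider the group generated by the nonzero scalars, the $X_\alpha$, and the $e^{b[0]}$ with $b\in\mathfrak h^\sigma$. Fix a homomorphism $\gamma\mapsto S^\gamma$ from $\Pi$ to this group with $S^\gamma U_0=U_\gamma$. One exists: lifts of a basis of $\Pi$ commute up to scalars, and these scalars can be removed by factors $e^{b[0]}$.

Define characters $\kappa_\alpha=\kappa_{-\alpha}^{-1}$ of $\Pi$ by $X_\alpha S^\gamma=\kappa_\alpha(\gamma)S^\gamma X_\alpha$. By (F2),
$$S^{-\gamma}e^\sigma_\alpha(z)S^\gamma=\kappa_\alpha(\gamma)z^{(\alpha|\gamma)}e^\sigma_\alpha(z).$$
The same conjugation changes $a[\nu]$, $a\in\mathfrak h$, only by scalars. It therefore induces a $\mathbb C[\lambda^{\pm1}]$-linear automorphism $\Lambda_\gamma$ of $\mathfrak g[\lambda^{\pm1}]$, which fixes every $H_j$.

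### 2.2 The extended hierarchy

Let $\mathcal K$ be a commutative $\mathbb C$-algebra with $r$ commuting derivations $\partial/\partial x_i$. Suppose $\Pi$ acts on $\mathcal K$ by automorphisms $T^\gamma$ commuting with these derivations. The model is an algebra of functions of $x\in\mathfrak h^\sigma$, with $T^\gamma f(x)=f(x+\epsilon\gamma)$ and $\epsilon$ numerical or formal.

Introduce times $t_j$, one for each $H_j$, and logarithmic times $s_n\in\mathfrak h^\sigma$ for $n\ge1$. Put
$$R=\mathcal K[[s,t]],\qquad s_0=x,\qquad \partial_n=\partial/\partial s_{n,i}\quad(n\ge0).$$
The coordinate index $i\in\{1,\dots,r\}$ is the same throughout each formula and is suppressed.

Let $G_-(R)=\exp\big(\lambda^{-1}(\mathfrak g\otimes R)[[\lambda^{-1}]]\big)$. We regard loops and group elements as matrices in the adjoint representation. Write $Y_-$ and $Y_+$ for the negative and non-negative parts of a loop in $\lambda$.

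**Definition.** A *wave function* is an element $w\in G_-(R)$ with the following properties.

* **(W1)** $w^{-1}\partial_{t_j}w=(w^{-1}H_jw)_-$ for all $j$.
* **(W2)** The Lax matrices $\mathcal L_\gamma=(T^\gamma w)^{-1}\Lambda_\gamma w$ are polynomial in $\lambda$, for all $\gamma\in\Pi$.
* **(W3)** The loops $A_n=w^{-1}\partial_nw$ satisfy $A_{n+1}=(\lambda A_n)_-$ for $n\ge0$. Equivalently, $A_n=(\lambda^nA_0)_-$.

Conditions (W1) and (W2) describe the unextended hierarchy. Condition (W3) gives the logarithmic flows, with $A_0=w^{-1}\partial_xw$ in the role of the logarithm of the Lax operator of [CDZ, M1]. Put $B_j=(w^{-1}H_jw)_+$ and $\tilde B_n=(\lambda^nA_0)_+$. Differentiating $\mathcal L_\gamma$ gives the Lax equations
$$\partial_{t_j}\mathcal L_\gamma=(T^\gamma B_j)\mathcal L_\gamma-\mathcal L_\gamma B_j,\qquad
(\partial_n-\lambda^n\partial_0)\mathcal L_\gamma=(T^\gamma\tilde B_n)\mathcal L_\gamma-\mathcal L_\gamma\tilde B_n .$$

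The group $G_-(R)$ acts on the completion
$$\hat V=\prod_dV_d\otimes R=\prod_\gamma U_\gamma\otimes R[[p]].$$
Call $\tau\in U_0\otimes R$ *non-vanishing* if $\tau_0:=v^*(\tau)$ is invertible. If $\dim U_0=1$, then $\tau=\tau_0$ is a scalar function. Put
$$|\tau\rangle=\sum_{\gamma\in\Pi}S^\gamma\,(T^\gamma\tau)(t+p)\in\hat V .$$
A non-vanishing $\tau$ is a *tau-function* of the wave function $w$ if $|\tau\rangle=\tau_0\,wv$.

Any non-vanishing $\tau$ also determines an element $w_\tau\in G_-(R)$ by
$$\big(\partial_\lambda w_\tau\cdot w_\tau^{-1}\,\big|\,a\big)=-\tau_0^{-1}\,v^*\big(a(\lambda)|\tau\rangle\big),\qquad a\in\mathfrak g. \tag{1}$$
The right side is $O(\lambda^{-2})$, so (1) can be solved uniquely, order by order. By (F1) and (F2), it is an explicit expression in shifts and derivatives of $\tau$. It is the analogue of the formulas for $P_L$ and $P_R$ in [M1].

### 2.3 The Hirota equations

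Take two copies $t',t''$ of the times $t$. Let $\Gamma_{\pm\alpha}(z)$ act on them as in (F2), with $p$ replaced by $t'$ in the first factor and by $t''$ in the second. For $m\in\Pi$ put
$$\Omega^{(m)}(z)=\sum_{\alpha\in\Delta}k_\alpha\,\kappa_\alpha(m)\,z^{(\alpha|m)-|\pi\alpha|^2-2}\;\Gamma_\alpha(z)T^{-\pi\alpha}\otimes\Gamma_{-\alpha}(z)T^{\pi\alpha}\;-\;\tfrac12:\!(\varphi|\varphi)\!:\;-\;\frac{2\rho}{z^2},$$
where
$$\varphi=\frac mz+\sum_j\Big(\nu_j(t_j'-t_j'')z^{\nu_j-1}h_j+z^{-\nu_j-1}h^j(\partial_{t_j'}-\partial_{t_j''})\Big).$$
The constants are $k_\alpha=\kappa_\alpha(\pi\alpha)^{-2}\,S^{-\pi\alpha}X_\alpha\otimes S^{\pi\alpha}X_{-\alpha}$, acting on $U_0\otimes U_0$. They are numbers when $\dim U_0=1$.

For formal variables $y_n\in\mathfrak h^\sigma$, $n\ge0$, put
$$\delta_n=\partial_{n+2}-2z\,\partial_{n+1}+z^2\partial_n,\qquad \delta=\sum_{n\geq0}y_n\cdot\delta_n,$$
where the dot includes summation over $i$. Call an expression *regular* if it contains no negative powers of the spectral parameter.

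**Definition.** The function $\tau$ satisfies the *Hirota quadratic equations* if, for every $m\in\Pi$,
$$\Omega^{(m)}(z)\Big((e^{\delta}T^m\tau)(t')\otimes\tau(t'')\Big)\quad\text{is regular in }z. \tag{HQE}$$

The expression is expanded in powers of $y$ and $t'-t''$. Its coefficients are Laurent series in $z^{-1}$, by Lemma 1 below. With $s(\lambda)=\sum_{n\ge0}s_n\lambda^n$, the two copies of $\tau$ are evaluated at
$$s'(\lambda)-s''(\lambda)=\epsilon m+(\lambda-z)^2\sum_{n\ge0} y_n\lambda^n .$$
At $y=0$, the vanishing of the coefficient of $z^{-2}$ is the Kac–Wakimoto equation.

### 2.4 Main theorem

**Theorem A.** *Let $\mathfrak g$ be of type ADE and let $\sigma$ be any element of its Weyl group.*

1. *A non-vanishing $\tau$ satisfies (HQE) if and only if it is a tau-function of some wave function. That wave function is $w_\tau$.*
2. *Every wave function has a tau-function, possibly after enlarging $\mathcal K$. It is unique up to an invertible factor that is independent of $t$ and invariant under all $T^\gamma$.*
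3. *If $\dim U_0=1$, a non-vanishing $\tau$ satisfies (HQE) if and only if $w_\tau$ is a wave function.*
4. *Every $w^0\in G_-(\mathcal K)$ satisfying (W2) is the value at $t=s_1=s_2=\dots=0$ of a unique wave function.*

## 3. The Casimir field

Let $\mathcal R=\mathcal K((\lambda^{-1}))[[s,t]]$. Loops $Y\in\mathfrak g\otimes\mathcal R$ act on $\hat V$. The map $a\mapsto a_{-d}v$ is injective for $d\geq1$, so
$$Yv\in Rv\iff Y_-=0. \tag{2}$$
By Taylor's formula, $\tau\mapsto|\tau\rangle$ is a bijection from $U_0\otimes R$ onto the set of $\psi\in\hat V$ satisfying
$$(\partial_{t_j}-H_j)\psi=0,\qquad S^\gamma T^\gamma\psi=\psi. \tag{3}$$
The operators appearing in (3) commute with each other.

Let $e_i,e^i$ be dual bases of $\mathfrak g$. Define
$$\Omega(z)=\sum_n\Omega_nz^{-n-2}=\sum_ie_i(z)\otimes e^i(z)-L(z)\otimes1-1\otimes L(z).$$
This is a constant multiple of the coset Virasoro field [GKO], so it commutes with the diagonal action of the affine algebra. Tensor products of $\hat V$ are taken over $R$ and completed.

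**Lemma 1.** *(HQE) holds if and only if $\Omega(z)\big(e^\delta|\tau\rangle\otimes|\tau\rangle\big)$ is regular.*

*Proof.* We have $a^\sigma(z)=(z^{\operatorname{ad}\xi}a)(z)+(\xi|a)/z$. Therefore
$$\sum_i e_i^\sigma(z)\otimes (e^i)^\sigma(z)=\sum_ie_i(z)\otimes e^i(z)+\frac{\xi(z)\otimes1+1\otimes\xi(z)}{z}+\frac{|\xi|^2}{z^2}.$$
Combining this with (F3), for an orthonormal basis $a_i$ of $\mathfrak h$, gives
$$\Omega(z)=\sum_\alpha e^\sigma_\alpha(z)\otimes e^\sigma_{-\alpha}(z)-\tfrac12\sum_i:\!\big(a_i^\sigma(z)\otimes1-1\otimes a_i^\sigma(z)\big)^2\!:-\frac{2\rho}{z^2}.$$
By (F2), the $U_{\gamma}$-component of $e^\sigma_\alpha(z)|\tau\rangle$ is
$$\kappa_\alpha(\gamma-\pi\alpha)\,z^{(\alpha|\mu+\gamma)-|\pi\alpha|^2/2-1}\,S^{\gamma}(S^{-\pi\alpha}X_\alpha)\,\Gamma_\alpha(z)\,(T^{\gamma-\pi\alpha}\tau)(t+p).$$
Hence the $U_{\gamma'}\otimes U_{\gamma''}$-component of the vector in the lemma is obtained by applying $(S^{\gamma'}\otimes S^{\gamma''})T^{\gamma''}$ to the expression in (HQE), with $m=\gamma'-\gamma''$, $t'=t+p'$ and $t''=t+p''$. ∎

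For a $\mathfrak g$-valued Laurent series $B(z)$ in $z^{-1}$, put $J(B)=\sum_i(B(z)|e^i)\,e_i(z)$. A dot over a loop denotes $\partial_\lambda$.

**Lemma 2.** *For $Y\in\lambda^{-1}(\mathfrak g\otimes R)[[\lambda^{-1}]]$, $h\in G_-(R)$ and $a\in\mathfrak g$,*
$$[Y,J(a)]=J([Y,a])+(\dot Y|a),\qquad [Y,L(z)]=J(\dot Y), \tag{4}$$
$$\begin{aligned}h^{-1}J(a)h&=J(h^{-1}ah)-(\dot hh^{-1}|a),\\ h^{-1}L(z)h&=L(z)-J(h^{-1}\dot h)+\tfrac12(h^{-1}\dot h|h^{-1}\dot h).\end{aligned} \tag{5}$$
*On the right sides all loops are evaluated at $\lambda=z$. The formulas hold over any commutative $\mathbb C$-algebra in place of $R$.*

*Proof.* For $Y=b\lambda^m$, (4) restates the affine commutation relations and $[L_n,b_m]=-mb_{m+n}$. For (5), put $h=e^{uY}$. Then
$$\partial_u(\dot hh^{-1})=h\dot Yh^{-1},\qquad \partial_u(h^{-1}\dot h)=\dot Y-[Y,h^{-1}\dot h].$$
By (4), both sides of each identity solve $\partial_uF=-[Y,F]$. They agree at $u=0$. ∎

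The next lemma is the orbit theorem of [PK, KW]. We prove it because we need it over a ring.

**Lemma 3.** *If $\psi\in\hat V$, $v^*(\psi)=1$ and $\Omega_0(\psi\otimes\psi)=0$, then $\psi=wv$ for some $w\in G_-(R)$.*

*Proof.* Write $\psi=v+u+\cdots$, where $u\in V_d\otimes R$, $d\ge1$, and the omitted terms have higher degree. The $V_d\otimes V_0$-component of the equation is
$$d\,u=\sum_i v^*(e^i_du)\,(e_i)_{-d}\,v .$$
So $u=a_{-d}v$ for some $a\in\mathfrak g\otimes R$. The vector $e^{-a_{-d}}\psi$ satisfies the same equation and agrees with $v$ through degree $d$. Iterate this step. The resulting product converges in $G_-(R)$. ∎

**Lemma 4.** *Let $w\in G_-(R)$. Then (W1) holds if and only if all $\partial_{t_j}-H_j$ preserve $R\,wv$. Likewise, (W2) holds if and only if all $S^\gamma T^\gamma$ preserve $R\,wv$.*

*Proof.* Modulo $Rv$, we have
$$w^{-1}(\partial_{t_j}-H_j)wv\equiv(w^{-1}\partial_{t_j}w-w^{-1}H_jw)v.$$
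So the first claim follows from (2).

Consider the invertible operator $\mathcal T_\gamma=(T^\gamma w)^{-1}S^{-\gamma}w$ on $\hat V$. Conjugation by $\mathcal T_\gamma$ acts on loops as $\mathcal L_\gamma$, modulo scalars. Also $S^\gamma T^\gamma(wv)=w\mathcal T_\gamma^{-1}v$.

Suppose $\mathcal T_\gamma^{-1}v=u_\gamma v$ for all $\gamma$. Then $u_\gamma T^\gamma(u_{-\gamma})=1$, so $u_\gamma$ is invertible. By (2), $\mathcal L_\gamma$ preserves $\mathfrak g\otimes R[\lambda]$, so it is polynomial.

Conversely, let $\mathcal L_\gamma$ be polynomial. For $Y\in\mathfrak g[\lambda]$, the operator $\mathcal T_\gamma Y\mathcal T_\gamma^{-1}$ acts on $v$ by a scalar. This scalar is zero, because $\mathfrak g[\lambda]$ is spanned by commutators. So $\mathfrak g[\lambda]$ kills $\mathcal T_\gamma^{-1}v$, and hence $\mathcal T_\gamma^{-1}v\in Rv$. ∎

## 4. Proof of Theorem A

### Part 1: (HQE) implies that $\tau$ is a tau-function

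Setting $y=0$ in Lemma 1 gives $\Omega_0(|\tau\rangle\otimes|\tau\rangle)=0$. By Lemma 3, $|\tau\rangle=\tau_0wv$ with $w\in G_-(R)$. By (3) and Lemma 4, $w$ satisfies (W1) and (W2). Formula (5) gives $v^*(J(a)wv)=-(\dot ww^{-1}|a)$, so $w=w_\tau$.

It remains to prove (W3). Put
$$C(\lambda,z)=w^{-1}\delta_nw=A_{n+2}(\lambda)-2zA_{n+1}(\lambda)+z^2A_n(\lambda).$$
The coefficient of $y_n$ in the vector of Lemma 1 is
$$(w\otimes w)\,\Omega(z)\big(\tau_0(\delta_n\tau_0)\,v\otimes v+\tau_0^2\,Cv\otimes v\big).$$
Since $\Omega(z)(v\otimes v)$ is regular, so is $\Omega(z)(Cv\otimes v)$. The part of the latter whose second factor lies in $V_1$ is $\sum_iJ(e_i)Cv\otimes e^i_{-1}v$. Thus $J(a)Cv$ is regular for every $a\in\mathfrak g$. By (4),
$$J(a)Cv=C\,J(a)v-J\big([C(z,z),a]\big)v-\big(\partial_\lambda C(z,z)\,\big|\,a\big)v .$$
The components in $V_1$ and $V_0$ show that $C(z,z)$ and $\partial_\lambda C(z,z)$ are regular. Hence so is
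$$\frac{d}{dz}\big[C(z,z)\big]-\partial_\lambda C(z,z)=-2\big(A_{n+1}(z)-zA_n(z)\big).$$
This is (W3).

### Part 1: a tau-function satisfies (HQE)

Let $|\tau\rangle=\tau_0wv$, where $w$ is a wave function. Consider the ring
$$\mathcal P=R[\lambda,z]+(\lambda-z)^2\,R((\lambda^{-1}))[z].$$
It is stable under the derivations $\delta_n$. For $f\in\mathcal P$, both $f$ and $\partial_\lambda f$ become polynomials in $z$ at $\lambda=z$. By (W3),
$$w^{-1}\delta_nw=(A_{n+2}-\lambda A_{n+1})+(\lambda-2z)(A_{n+1}-\lambda A_n)+(\lambda-z)^2A_n\ \in\ \mathfrak g\otimes\mathcal P .$$
By induction on $k$, every matrix $w^{-1}\delta_{n_1}\cdots\delta_{n_k}w$ has entries in $\mathcal P$. So
$$h=w^{-1}e^\delta(w)\in G_-\big(R[z][[y]]\big)$$
has entries in $\mathcal P[[y]]$. The same holds for $h^{-1}$, because $h=1$ at $y=0$. Consequently $h^{\pm1}$, $\dot hh^{-1}$ and $h^{-1}\dot h$ are regular at $\lambda=z$.

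Since $e^\delta$ is a ring homomorphism,
$$\Omega(z)\big(e^\delta|\tau\rangle\otimes|\tau\rangle\big)=\tau_0\,e^\delta(\tau_0)\,(wh\otimes w)\,\Big[(h^{-1}\otimes1)\,\Omega(z)\,(h\otimes1)\Big](v\otimes v).$$
Apply (5) to the bracket. To do so, first treat the parameter $z$ in $h$ as independent of the argument of the field. Identifying the two afterwards is legitimate, since each $y$-coefficient of $h$ is polynomial in that parameter.

The bracket applied to $v\otimes v$ is then a combination, with regular coefficients, of tensor products of the vectors $v$, $J(e_i)v$ and $L(z)v$. These vectors are regular, and the factors in front of the bracket preserve regularity. Lemma 1 now gives (HQE).

*Remark.* The square in $(\lambda-z)^2$ is necessary. With first-order contact, the first half of the proof would apply to $C=A_1-zA_0$ and would force $\partial_xw=0$.

### Part 2

Let $w$ be a wave function. By Lemma 4, $(\partial_{t_j}-H_j)wv=-\omega_jwv$ for some $\omega_j\in R$. These operators commute, so $\partial_{t_i}\omega_j=\partial_{t_j}\omega_i$. Choose $F\in R$ with $F|_{t=0}=0$ and $\partial_{t_j}F=\omega_j$. Then $\psi=e^Fwv$ satisfies the first equation of (3).

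By Lemma 4 again, $S^\gamma T^\gamma\psi=u_\gamma\psi$ with $u_\gamma\in R^\times$. Commutativity of the operators in (3) gives
$$\partial_{t_j}u_\gamma=0,\qquad u_{\gamma+\gamma'}=u_\gamma\,T^\gamma u_{\gamma'}.$$
We need an invertible $f$, independent of $t$, with $T^\gamma f=f/u_\gamma$. Write $u_\gamma=u_{\gamma,0}\exp\sum_{I\ne0}u_{\gamma,I}s^I$, where $s^I$ runs over monomials. Adjoin to $\mathcal K$ differential indeterminates $f_0$ and $f_I$, and invert $f_0$. Set
$$T^\gamma f_0=f_0/u_{\gamma,0},\qquad T^\gamma f_I=f_I-u_{\gamma,I},$$
and extend these rules so that they commute with the derivations. The cocycle identity says that this is an action of $\Pi$. Take $f=f_0\exp\sum_{I\neq0} f_Is^I$.

Now $f\psi$ satisfies (3), so $f\psi=|\tau\rangle$ for a tau-function $\tau$ of $w$. The vectors of two tau-functions of $w$ differ by a factor in $R^\times$. By (3), the factors that occur are exactly those that are independent of $t$ and $T$-invariant.

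### Part 3

One implication is contained in Part 1. For the other, suppose $w_\tau$ is a wave function, and let $\tilde\tau$ be a tau-function of it. Then $w_{\tilde\tau}=w_\tau$. So by (1),
$$\tau^{-1}v^*(Y|\tau\rangle)=\tilde\tau^{-1}v^*(Y|\tilde\tau\rangle)$$
for every $Y$ in the affine algebra.

Taking $Y=H_j$ shows that $f=\tau/\tilde\tau$ is independent of $t$. By (F2), the leading coefficient of $v^*(e^\sigma_\alpha(z)|\tau\rangle)$ is a nonzero constant times $T^{-\pi\alpha}\tau$. Hence $T^{-\pi\alpha}f=f$ for every root $\alpha$. The vectors $\pi\alpha$ generate $\Pi$, so $\tau$ is a tau-function by Part 2. It satisfies (HQE) by Part 1.

### Part 4

Conditions (W1) and (W3) express all time derivatives of $w$ through $w$ and $\partial_xw$. This gives uniqueness.

For existence, let $E=\exp\big(\sum_{n\ge1}\lambda^ns_n\cdot\partial_0\big)$. It is a ring homomorphism $\mathcal K((\lambda^{-1}))\to\mathcal R$. Put
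$$g=\exp\Big(\sum_j t_jH_j\Big)E(w^0).$$
Then
$$\partial_{t_j}g=H_jg,\qquad(\partial_{n+1}-\lambda\partial_n)g=0,\qquad (T^\gamma g)^{-1}\Lambda_\gamma g=E(\mathcal L^0_\gamma),$$
where $\mathcal L_\gamma^0$ is the Lax matrix of $w^0$.

The automorphism $(w^0)^{-1}g$ of $\mathfrak g\otimes\mathcal R$ is the identity at zero times. Its logarithm is an $\mathcal R$-linear derivation, hence inner. By the Campbell–Hausdorff formula and induction on the degree in the times,
$$(w^0)^{-1}g=e^{Y_-}e^{Y_+}$$
for a loop $Y$ vanishing at zero times. Put $w=w^0e^{Y_-}\in G_-(R)$ and $b=e^{Y_+}$, so that $g=wb$. Then
$$\begin{aligned}
w^{-1}\partial_{t_j}w-w^{-1}H_jw&=-(\partial_{t_j}b)\,b^{-1},\\
A_{n+1}-\lambda A_n&=-\big((\partial_{n+1}-\lambda\partial_n)b\big)\,b^{-1},\\
\mathcal L_\gamma&=(T^\gamma b)\,E(\mathcal L^0_\gamma)\,b^{-1}.
\end{aligned}$$
The right sides have no negative powers of $\lambda$, and the left sides have bounded degree in $\lambda$. This proves (W1)–(W3). ∎

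## 5. The case $(\mathfrak{sl}_2,1)$

Here $\xi=0$, $\Pi=\mathbb Z\alpha\cong\mathbb Z$, $U=\mathbb C[e^{\pm\alpha}]$ and $X_{\pm\alpha}=e^{\pm\alpha}$. Take $H_k=\frac12\alpha\lambda^k$. For a constant $Q\neq0$, take $S=e^\alpha Q^{(\alpha_0+1)/2}$. Then
$$S^nv=Q^{n^2/2}e^{n\alpha},\qquad \Lambda_1=\operatorname{diag}(\lambda/\sqrt Q,\ \sqrt Q/\lambda).$$
Let $c_n=1+\frac12+\dots+\frac1n$ and $c_0=0$. Identify our variables with those of [M1] by
$$s_n=\frac{q_{n,0}}{n!},\qquad t_k=\frac{q_{k-1,1}-2c_kq_{k,0}}{\epsilon\,k!},\qquad Tx=x+\epsilon .$$

**Proposition 5.** *An invertible $\tau\in R$ satisfies (HQE) if and only if it satisfies the Hirota equations of [M1]. Thus our tau-functions are exactly those of the extended Toda hierarchy.*

*Proof.* Fix $m\in\mathbb Z$. For $f\in R$, write
$$f'=\big(e^{\sum_n y_n(\partial_{n+1}-\lambda\partial_n)}T^mf\big)(t'),\qquad f''=f(t'').$$
A subscript $\pm$ on a function denotes the shift $t_k\mapsto t_k\pm\lambda^{-k}/k$. Put
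$$d=(\lambda/\sqrt Q)^m\,e^{\frac12\sum_k(t'_k-t''_k)\lambda^k},\qquad M_m=\lambda^{-1}\big(d\,\tau'_-\,(T\tau)''_+-d^{-1}(T\tau)'_+\,\tau''_-\big).$$

*Step 1: Milanov's equations say that every $M_m$ is regular in $\lambda$* (cf. [Ta]). In his equations, move the exponential of $\partial_x$ to the right and discard it. This is allowed because it and its inverse are regular. The move imposes $\sum_{n\ge0}(s_n'-s_n'')\lambda^n=m\epsilon$, so the logarithmic terms collapse to $(\lambda/\sqrt Q)^m$. The harmonic numbers are absorbed in $t_k$. Now translate $x$ by $\epsilon/2$, and use as independent variables $x''$, $s''$ and
$$y_n=\sum_{k>n}(s'_k-s''_k)\lambda^{k-n-1}.$$
This substitution and its inverse preserve regularity, and the result is $M_m$.

*Step 2: $w\in G_-(R)$ is a wave function if and only if the $2\times2$ matrices*
$$\mathcal B_m=(w')^{-1}\operatorname{diag}(d,d^{-1})\,w''$$
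*are regular for all $m$.* The constant term of $\mathcal B_m$ in $y$ and $t'-t''$ is $\mathcal L_m$. Regularity of the linear terms of $\mathcal B_0$ is (W1) and (W3). Conversely, (W1) and (W3) show inductively that each Taylor coefficient of $\mathcal B_m$ is a polynomial matrix times $\mathcal L_m$.

We must also check that (W2), stated in the adjoint representation, makes $\mathcal L_1=(l_{ij})\in SL_2$ polynomial. It says that all products of two entries are polynomial. We have $l_{12},l_{21}=O(1)$ and $l_{22}=O(\lambda^{-1})$. Hence $l_{22}^2=l_{22}l_{12}=0$, and so $l_{22}=l_{22}\det\mathcal L_1=0$. Then $l_{12}l_{21}=-1$ and $l_{12}^2$ is independent of $\lambda$. So $l_{12}$ and $l_{21}$ are units independent of $\lambda$, and $l_{11}=-(l_{11}l_{12})l_{21}$ is polynomial. Every $\mathcal L_m$ is a product of shifts of $\mathcal L_1^{\pm1}$.

*Step 3: if $\tau$ is a tau-function of $w$, then $w^{-1}$ equals*
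$$W_\tau=\frac1\tau\begin{pmatrix}\tau_-&-\sqrt Q\,\lambda^{-1}(T\tau)_+\\-\sqrt Q\,\lambda^{-1}(T^{-1}\tau)_-&\tau_+\end{pmatrix}.$$
This is the classical formula for the Toda–AKNS wave matrix [BtK]. To derive it, use the vertex operators $\Phi_u(z)$, $u\in\mathbb C^2$, of weights $\pm\alpha/2$. Up to signs they are $e^{\pm\alpha/2}z^{\pm\alpha_0/2}\Gamma_{\pm\alpha/2}(z)$, and they satisfy $[Y,\Phi_u(z)]=\Phi_{Y(z)u}(z)$. So the lowest-degree component of $\Phi_u(z)wv$ is $w(z)^{-1}u$. Substituting $wv=|\tau\rangle/\tau$ gives the four entries. The signs are fixed by the degree-one part of $wv$.

*Step 4: comparison.* Multiplying matrices gives
$$\tau'\tau''\;W_\tau'\operatorname{diag}(d,d^{-1})\operatorname{adj}(W_\tau'')=\sqrt Q\begin{pmatrix}T^{-1}M_{m+1}&M_m\\-T^{-1}M_m&-M_{m-1}\end{pmatrix}.$$
If $\tau$ satisfies (HQE), then Theorem A and Steps 2 and 3 show that all $M_m$ are regular.

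Conversely, suppose all $M_m$ are regular. Taking $m=0$, $y=0$ and $t'=t''$ shows that $\det W_\tau$ is regular, hence equal to $1$. By Step 2, $W_\tau^{-1}$ is a wave function. Let $\tilde\tau$ be a tau-function of it, so that $W_{\tilde\tau}=W_\tau$. The diagonal entries show that $\tau/\tilde\tau$ is independent of $t$. The off-diagonal entries then show that it is $T$-invariant. By Theorem A, $\tau$ satisfies (HQE). ∎

## 6. Fano orbifold lines

Let $X=\mathbb P^1_{a_1,a_2,a_3}$ with $\chi=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0$. Its orbifold cohomology has a basis $\phi_a$, of complex degrees $\theta_a$, consisting of:

* the unit $\phi_0$, with $\theta_0=0$;
* the point class $\phi_P$, with $\theta_P=1$;
* the twisted classes, with $0<\theta_a<1$.

Let $\eta_{ab}$ be the Poincaré pairing. Let $q^a_l$ be the descendant variables without dilaton shift, and put $x=q^0_0$. Let
$$\mathcal D=\exp\sum_g\epsilon^{2g-2}F_g$$
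be the total descendant potential, with Novikov parameter $Q\in\mathbb C^\times$ and with the constant terms of the $F_g$ omitted. By the string equation and the dimension constraint, $\mathcal D$ is a power series with constant term $1$ in the variables other than $x$, with coefficients in $\mathcal K=\mathbb C[x]((\epsilon))$.

Let $\mathfrak g$ have the Dynkin diagram formed by a central node and three arms $A_{a_k-1}$. Let $\sigma$ be the product of the simple reflections at the non-central nodes. Then $\Pi=\mathbb Z\beta$ with $(\beta|\beta)=\chi$, and we set $T^\beta x=x+\epsilon$. The triples $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ give $E_6$, $E_7$ and $E_8$.

Write $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$. We use two known theorems.

**(I) The unextended equations [MST, Theorem 1].** There is a realization as in §2.1 with $\dim U_0=1$, a shift operator $S$, and an eigenbasis $h_a$ ($a\ne0$) of $\mathfrak h$, such that
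$$\sigma h_a=e^{-2\pi i\theta_a}h_a,\qquad h_P=\beta/\chi,\qquad (h_a|h_b)=\eta_{ab}\ \text{ for twisted }a,b,$$
and such that the following holds. If the time attached to $h_a[\theta_a+l]$ is $q^a_l/\big(\epsilon(\theta_a)_{l+1}\big)$, then
$$\Omega_0\big(|\mathcal D\rangle\otimes|\mathcal D\rangle\big)=0.$$
The variables $q^0_l$, $l\geq1$, are parameters here.

In [MST] the components of $|\mathcal D\rangle$ are written as $(\kappa^\chi Q)^{n^2/2}\mathcal D(x+n\epsilon)$. We have removed their constant $\kappa$ by rescaling the loop variable, and absorbed $Q^{n^2/2}$ into $S$ as in §5.

**(II) The Virasoro constraints.** These are formulated for orbifolds in [JT]. They hold for $X$ by [Gi, Te], since its quantum cohomology is generically semisimple. See also [HJ] for general orbifold curves.

Put $\tilde q^a_l=q^a_l-\delta_{a,0}\delta_{l,1}$, and let $g^{ab}$ ($a,b\ne0$) be the inverse matrix of $(h_a|h_b)$. Then $\mathbb L_k\mathcal D=0$ for $k\ge-1$, where
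$$\begin{aligned}
\mathbb L_k={}&\sum_{a,l}(\theta_a+l)_{k+1}\,\tilde q^a_l\frac{\partial}{\partial q^a_{l+k}}+\chi\sum_l\frac{d}{d\theta}(\theta+l)_{k+1}\Big|_{\theta=0}\,\tilde q^0_l\frac{\partial}{\partial q^P_{l+k-1}}\\
&+\frac{\epsilon^2}2\sum_{\substack{a,b\ne0\\ \theta_a+l+\theta_b+l'=k}}g^{ab}(\theta_a)_{l+1}(\theta_b)_{l'+1}\frac{\partial^2}{\partial q^a_l\,\partial q^b_{l'}}\\
&+\frac{\delta_{k,-1}}{2\epsilon^2}\sum_{a,b}\eta_{ab}q^a_0q^b_0+\delta_{k,0}\Big(\frac{\chi x^2}{2\epsilon^2}+\text{const}\Big).
\end{aligned}$$
Derivatives with a negative lower index are zero.

Define the variables of the extended hierarchy by
$$s_n=\frac{q^0_n}{n!},\qquad t^P_n=\frac{q^P_{n-1}-\chi c_nq^0_n}{\epsilon\,n!},\qquad t^a_{\theta_a+l}=\frac{q^a_l}{\epsilon\,(\theta_a)_{l+1}}\quad(a\text{ twisted}). \tag{6}$$

**Theorem B.** *For every Fano orbifold line, $\mathcal D$ satisfies (HQE) in the variables (6). It is the only non-vanishing solution of (HQE) and of the string equation $\mathbb L_{-1}\tau=0$ that agrees with $\mathcal D$ at $s_1=s_2=\dots=0$.*

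*Proof.* **Step 1: (W1) and (W2).** The times (6) differ from those in (I) by translations that depend only on the parameters $s_n$, $n\geq1$. The Kac–Wakimoto equation involves only $t'-t''$ and derivatives, so it is unaffected. By Lemmas 3 and 4, $|\mathcal D\rangle=\mathcal D\,wv$, where $w$ satisfies (W1) and (W2). By Theorem A, it remains to prove (W3).

**Step 2: the Virasoro operators in the variables (6).** Define $\tilde s,\tilde t$ by (6) with $\tilde q$ in place of $q$. In particular $\tilde s_m=s_m-\delta_{m,1}$. We claim that, up to an additive constant,
$$\mathbb L_k=L_k^H+\sum_{m\ge1}\tilde s_m\big(m\,\partial_{m+k}+\epsilon^{-1}\beta[m+k]\big). \tag{7}$$
Here $L^H_k$ is the right side of (F3), and the modes act on functions by
$$h_a[\nu]=\partial_{t^a_\nu},\qquad h^a[-\nu]=\nu\,\tilde t^a_\nu\quad(\nu>0),\qquad\beta[0]=\chi x/\epsilon .$$

For the twisted variables and the second-order terms, (7) follows from $\epsilon(\theta_a)_{l+1}\,\partial/\partial q^a_l=\partial_{t^a_{\theta_a+l}}$ and the identity
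$$(\theta+l)_{k+1}(\theta)_{l+1}=(\theta+l)(\theta)_{l+k+1}.$$
For the remaining terms, substitute
$$q^P_{m-1}=m!\,(\epsilon\tilde t^P_m+\chi c_m\tilde s_m),\qquad\frac{\partial}{\partial q^0_n}=\frac1{n!}\Big(\partial_n-\frac{\chi c_n}{\epsilon}\partial_{t^P_n}\Big).$$
This produces $\sum m\tilde s_m\partial_{m+k}$, the term $\sum m\tilde t^P_m\partial_{t^P_{m+k}}$ of $L^H_k$, and cross terms. For $m\ge1$ we have
$$\frac{d}{d\theta}(\theta+m)_{k+1}\Big|_{\theta=0}=(m)_{k+1}(c_{m+k}-c_{m-1}).$$
So for $m\geq 1$ and $m+k\ge1$, the total coefficient of $\tilde s_m\partial_{t^P_{m+k}}$ is
$$\frac{\chi m}{\epsilon}\big(-c_{m+k}+c_m+(c_{m+k}-c_{m-1})\big)=\frac\chi\epsilon .$$
This agrees with (7), since $\beta=\chi h_P$.

The terms containing $x$ are
$$\frac{\chi x}{\epsilon}\,\partial_{t^P_k}\quad(k\ge1),\qquad \frac{\chi x^2}{2\epsilon^2}\quad(k=0),\qquad\frac{x\,\tilde t^P_1}{\epsilon}+\frac{\chi x\,\tilde s_1}{\epsilon^2}\quad(k=-1).$$
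They are the zero-mode terms of $L^H_k$, together with $\epsilon^{-1}\tilde s_1\beta[0]$ when $k=-1$. This proves (7).

**Step 3: passage to $\hat V$.** Apply $T^{n\beta}$ to $\mathbb L_k\mathcal D=0$, replace $t$ by $t+p$, multiply by $S^{n\beta}v$, and sum over $n$. The modes acting on functions become the modes acting on $V$, plus scalars:
$$h^a[-\nu]\mapsto h^a[-\nu]+\nu\tilde t^a_\nu,\qquad\beta[0]\mapsto\beta[0]+(\beta\,|\,x\beta/\epsilon-\mu).$$
By (F3), and because $a[\nu+1]=\lambda\,a[\nu]$ modulo scalars, we obtain
$$\Big(L_k+\lambda^{k+1}Y+\sum_{m\ge1}m\tilde s_m\partial_{m+k}\Big)|\mathcal D\rangle\in R\,|\mathcal D\rangle\qquad(k\ge-1), \tag{8}$$
where, modulo scalars,
$$Y=\xi\lambda^{-1}+(x\beta/\epsilon-\mu)[-1]+\sum_{a,\nu}\nu\,\tilde t^a_\nu\,h_a[\nu-1]+\epsilon^{-1}\sum_{m\ge1}\tilde s_m\,\beta[m-1]\ \in\ \mathfrak g\otimes\mathcal R .$$
The essential point is that $Y$ does not depend on $k$.

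**Step 4: (W3).** Conjugate (8) by $w$. By (5),
$$w^{-1}L_kw=L_k-\lambda^{k+1}w^{-1}\dot w$$
modulo scalars. Put $Z=w^{-1}Yw-w^{-1}\dot w$. Since $L_kv=0$, criterion (2) gives
$$\sum_{m\ge1}m\tilde s_mA_{m+k}=-(\lambda^{k+1}Z)_-\qquad(k\ge-1).$$
For $k\ge0$, multiply equation $k-1$ by $\lambda$, take the negative part, and subtract it from equation $k$. The terms containing $Z$ cancel. With $N_n=A_{n+1}-(\lambda A_n)_-$, the result is
$$N_k=\sum_{m\ge1}m\,s_m\,N_{m+k-1}\qquad(k\ge0).$$
If all $N_n$ vanish to order $j$ in $s_1,s_2,\dots$, this identity shows that they all vanish to order $j+1$. Hence every $N_n$ is zero. This is (W3), so $\mathcal D$ satisfies (HQE).

**Step 5: uniqueness.** Let $\tau$ be another solution as in the statement. The wave functions $w_\tau$ and $w_{\mathcal D}$ have the same initial value. By Parts 4 and 2 of Theorem A, $\tau=f\mathcal D$, where $f$ is independent of $t$ and $T$-invariant. Thus $f\in\mathbb C((\epsilon))[[s_1,s_2,\dots]]$ and $f(0)=1$.

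The string equation gives $\sum_{m\ge2}ms_m\partial_{m-1}f=0$. Give $s_m$ weight $m$. Each weight component of $f$ is a polynomial satisfying the same equation. If $s_n$ were the highest variable occurring in such a component, the coefficient of $s_{n+1}$ in the equation would be $n+1$ times its $s_n$-derivative, which is nonzero. Therefore $f=1$. ∎

## References

* [BK] B. Bakalov, V. Kac, *Twisted modules over lattice vertex algebras*, arXiv:math/0402315.
* [Bi] Y. Billig, *An extension of the KdV hierarchy arising from a representation of a toroidal Lie algebra*, arXiv:solv-int/9706008.
* [BtK] M. Bergvelt, A. ten Kroode, *τ functions and zero curvature equations of Toda–AKNS type*, J. Math. Phys. 29 (1988).
* [CDZ] G. Carlet, B. Dubrovin, Y. Zhang, *The extended Toda hierarchy*, Mosc. Math. J. 4 (2004).
* [CL] G. Carlet, J. van de Leur, *Hirota equations for the extended bigraded Toda hierarchy and the total descendent potential of $\mathbb CP^1$ orbifolds*, arXiv:1304.1632.
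* [CLPS] G. Carlet, J. van de Leur, H. Posthuma, S. Shadrin, *Enumeration of hypermaps and Hirota equations for extended rationally constrained KP*, arXiv:2211.12259.
* [CM1] J. Cheng, T. Milanov, *Hirota quadratic equations for the Gromov–Witten invariants of $\mathbb P^1_{n-2,2,2}$*, arXiv:1910.03150.
* [CM2] J. Cheng, T. Milanov, *The extended D-Toda hierarchy*, arXiv:1909.12735.
* [DZ] B. Dubrovin, Y. Zhang, *Virasoro symmetries of the extended Toda hierarchy*, Comm. Math. Phys. 250 (2004).
* [Ge] E. Getzler, *The Toda conjecture*, in Symplectic Geometry and Mirror Symmetry (Seoul, 2000).
* [Gi] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001).
* [GKO] P. Goddard, A. Kent, D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Comm. Math. Phys. 103 (1986).
* [HJ] J. Hu, P. Jin, H.-Z. Ke, J. Lu, H.-H. Tseng, L. Wu, *Virasoro constraints for orbifold curves*, arXiv:2609.01300.
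* [HM] T. Hollowood, J. L. Miramontes, *Tau-functions and generalized integrable hierarchies*, Comm. Math. Phys. 157 (1993).
* [ISW] K. Iohara, Y. Saito, M. Wakimoto, *Hirota bilinear forms with 2-toroidal symmetry*, arXiv:solv-int/9811001.
* [JT] Y. Jiang, H.-H. Tseng, *On Virasoro constraints for orbifold Gromov–Witten theory*, arXiv:0704.2009.
* [KP] V. Kac, D. Peterson, *112 constructions of the basic representation of the loop group of $E_8$*, in Anomalies, Geometry, Topology (1985).
* [KW] V. Kac, M. Wakimoto, *Exceptional hierarchies of soliton equations*, Proc. Sympos. Pure Math. 49 (1989).
* [Le] J. Lepowsky, *Calculus of twisted vertex operators*, Proc. Natl. Acad. Sci. USA 82 (1985).
* [LH] C. Li, J. He, *On the extended multi-component Toda hierarchy*, arXiv:1410.3657.
* [LHWC] C. Li, J. He, K. Wu, Y. Cheng, *Tau function and Hirota bilinear equations for the extended bigraded Toda hierarchy*, arXiv:0906.0624.
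* [Li] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996).
* [M1] T. Milanov, *Hirota quadratic equations for the extended Toda hierarchy*, arXiv:math/0501336.
* [M2] T. Milanov, *Elliptic orbifold lines and integrable hierarchies*, arXiv:2606.08909.
* [MST] T. Milanov, Y. Shen, H.-H. Tseng, *Gromov–Witten theory of Fano orbifold curves, Gamma integral structures and ADE-Toda hierarchies*, arXiv:1401.5778.
* [MT] T. Milanov, H.-H. Tseng, *The spaces of Laurent polynomials, Gromov–Witten theory of $\mathbb P^1$-orbifolds, and integrable hierarchies*, J. Reine Angew. Math. 622 (2008).
* [OP] A. Okounkov, R. Pandharipande, *Virasoro constraints for target curves*, Invent. Math. 163 (2006).
* [PK] D. Peterson, V. Kac, *Infinite flag varieties and conjugacy theorems*, Proc. Natl. Acad. Sci. USA 80 (1983).
* [Ta] K. Takasaki, *Two extensions of 1D Toda hierarchy*, arXiv:1002.4688.
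* [Te] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
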